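\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\jump}{\mathbf{0}'}
\newcommand{\dd}{\mathbf{d}^{\jump}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Prefix and plain deficiencies of $2$-random sequences:\\ typical lengths and the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller (for plain complexity) and Bauwens (for prefix complexity) proved that both
$n-C(\omega_1\dots\omega_n)$ and $n+K(n)-K(\omega_1\dots\omega_n)$ have lower limit
$\dd(\omega)+O(1)$, where $\dd$ is the randomness deficiency relative to the halting problem. We
strengthen this in two ways.

First, for prefix complexity the lower limit is also the typical value. If a length $n\ge N$ is
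drawn according to a priori probability, the mean of $n+K(n)-K(\omega_1\dots\omega_n)$ is at most
$\dd(\omega)+O(1)$, for every $N$ and every $\omega$. The same bound holds for exponential means with
any exponent below $1$, and it fails for exponent $1$.

Second, let $g(n)\le\log\log n$ be computable and non-decreasing. Every $2$-random sequence has
infinitely many prefixes for which the plain quantity is $\dd(\omega)+O(1)$ while the prefix quantity
is $\dd(\omega)+g(n)+O(1)$. The range of $g$ is optimal. The case $g=0$ contains the theorems of
Miller and Bauwens. The case $g(n)=\lfloor\log\log n\rfloor$ proves a conjecture of Bauwens, who had
obtained a qualitative version for $3$-random sequences.
\end{abstract}

\section*{Introduction}

The randomness of a bit sequence $\omega$ can be read from the complexities of its prefixes
$\omega_{1..n}=\omega_1\dots\omega_n$. By the Levin--Schnorr theorem, $\omega$ is Martin-L\"of random
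exactly when $K(\omega_{1..n})\ge n-O(1)$. A stronger kind of randomness appears when we compare the
complexity with its largest possible value. For a string $x$ of length $n$, define the \emph{plain}
and the \emph{prefix deficiency} by
\[
  d_C(x)=n-C(x),\qquad d_K(x)=n+K(n)-K(x).
\]
Both are bounded from below by a constant. By an argument of Martin-L\"of~\cite{ML}, both are
unbounded along every sequence. To describe their lower limits we need some notation.

\begin{itemize}
\item $\Omega$ is the Cantor space with the uniform measure, and $x\Omega$ is the set of sequences
  that extend $x$. Logarithms are binary. We write $f\lesssim g$ for $f=O(g)$. Hidden constants never
  depend on the sequence or on the length under consideration.
\item A \emph{basic} function on $\Omega$ has non-negative rational values and depends on finitely
  many bits. A \emph{lower semicomputable} function is the supremum of a computable sequence of basic
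  functions. It is a \emph{test} if its integral is at most $1$.
\item We fix a universal test $\uu$ relative to the halting problem $\jump$. Thus $f\lesssim\uu$ for
  every $\jump$-lower semicomputable $f$ with finite integral. We put $\dd=\log\uu$. This function is
  bounded from below, and $\omega$ is \emph{$2$-random} if $\dd(\omega)$ is finite.
\item $\mm(x)=2^{-K(x)}$ is the \emph{a priori probability} of a string or an integer $x$. By the
  coding theorem, every lower semicomputable non-negative series with finite sum is $O(\mm)$.
\end{itemize}

Miller~\cite{MillerC} and Nies, Stephan and Terwijn~\cite{NST} showed that $\omega$ is $2$-random if
and only if $\liminf d_C(\omega_{1..n})$ is finite, and Miller~\cite{MillerK} did the same for $d_K$.
The quantitative form of these results is
\begin{equation}\label{eq:known}
  \dd(\omega)=\liminf_n d_C(\omega_{1..n})+O(1)=\liminf_n d_K(\omega_{1..n})+O(1).
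\end{equation}
The first equality is due to Miller, and the second is the main theorem of Bauwens~\cite{B15}.
Downey, Liu, Ng and Turetsky~\cite{DLNT} later found a counterpart for finite strings:
$K^{\jump}(x)=\limsup_n[K(x,n)-K(n)]+O(1)$.

Formula~\eqref{eq:known} leaves two questions open. How many lengths realize the lower limit? And
how are the two deficiencies related at one and the same length?

For the first question, let $\E_N$ be the average over the lengths $n\ge N$ with weights proportional
to $\mm(n)$. In Section~\ref{sec:typical} we prove that for every $\theta\in(0,1)$,
\[
  \E_N\,2^{\theta d_K(\omega_{1..n})}\lesssim 2^{\theta\dd(\omega)}
  \qquad\text{for all $\omega$ and all $N$.}
\]
So for large $N$ the prefix deficiency is concentrated around $\dd(\omega)$. Also, there is one fixed
partition of the lengths into intervals such that every interval contains an $n$ with
$d_K(\omega_{1..n})\le\dd(\omega)+O(1)$, whatever $\omega$ is. The closest earlier result is the lemma
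on slow convergence in~\cite{B15}. It implies that $\sup_N\E_N2^{d_K(\omega_{1..n})}$ is finite for each
$2$-random $\omega$, which suggests that the inequality should hold for $\theta=1$ too. In
Section~\ref{sec:exponent} we show that it does not.

For the second question, Bienvenu asked whether the prefixes of a $2$-random sequence with bounded
$d_C$ also have bounded $d_K$. Bauwens~\cite[Section~6]{B16} answered in the negative: every
\emph{$3$-random} sequence has, for some $c$, infinitely many prefixes with $d_C\le c$ and
$d_K\ge\log\log n-c$. He conjectured that this holds for all $2$-random sequences. In
Section~\ref{sec:range} we prove the conjecture with sharp constants and for the whole range. For
every computable non-decreasing $g$ with $0\le g(n)\le\log\log n$, every $2$-random $\omega$ has
infinitely many $n$ with
\[
  d_C(\omega_{1..n})=\dd(\omega)+O(1),\qquad d_K(\omega_{1..n})=\dd(\omega)+g(n)+O(1).
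\]

Besides the coding theorem, we use the following facts without proof.
\begin{itemize}
\item[(A)] The easy halves of~\eqref{eq:known}: both lower limits are at least
  $\dd(\omega)-O(1)$, see~\cite{B15}. The other halves follow from our results.
\item[(B)] Symmetry of information~\cite{Gacs,DH}: if $|x|=n$, then
  $d_K(x)=n-K(x\mid n,K(n))+O(1)$.
\item[(C)] The real $\beta=\sum_n\mm(n)$ is Martin-L\"of random and Turing equivalent to $\jump$,
  see~\cite{BiS,DH}. In particular, every non-negative lower semicomputable function on $\mathbb R$
  with finite integral is finite at $\beta$.
\item[(D)] The Hardy--Littlewood inequality~\cite[Chapter~I]{Stein}: if $Mf(y)$ is the supremum of the
  averages of $f\ge0$ over the intervals that contain $y\in\mathbb R$, then
  $\int(Mf)^\gamma\le c_\gamma\int f^\gamma$ for every $\gamma>1$.
\end{itemize}
Sections~\ref{sec:exponent} and~\ref{sec:range} both rely on Section~\ref{sec:typical} and can be read
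in either order.

\section{Prefix complexity and typical lengths}\label{sec:typical}

Let $T_N=\sum_{n\ge N}\mm(n)$. We write $\Pr_N$ and $\E_N$ for probability and expectation when a
length $n\ge N$ is chosen with probability $\mm(n)/T_N$.

\begin{theorem}\label{th:typical}
For every $\theta\in(0,1)$ there is a constant $c_\theta$ such that for all $\omega$ and $N$,
\begin{equation}\label{eq:moment}
  \E_N\,2^{\theta d_K(\omega_{1..n})}\le c_\theta\,2^{\theta\dd(\omega)}.
\end{equation}
Consequently,
\[
  \dd(\omega)=\sup_N\E_N\,d_K(\omega_{1..n})+O(1)=\liminf_N\E_N\,d_K(\omega_{1..n})+O(1).
\]
Moreover, if $\omega$ is $2$-random, then for all large $N$ and all $k\ge0$,
\[
  \Pr\nolimits_N\bigl[\,|d_K(\omega_{1..n})-\dd(\omega)|>k\,\bigr]\lesssim2^{-\theta k}.
\]
\end{theorem}

We derive the consequences first. Jensen's inequality turns~\eqref{eq:moment} into
$\E_Nd_K(\omega_{1..n})\le\dd(\omega)+O(1)$, and Markov's inequality bounds the probability of an
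upward deviation. The matching lower bounds follow from~(A), because only lengths $n\ge N$ are
involved. So our task is to prove~\eqref{eq:moment}.

\subsection{A computable series with the same tails}

The set of pairs $(n,\kappa)$ with $\kappa\ge K(n)$ is enumerable. List it computably and without
repetitions as $(n_s,\kappa_s)$, $s\ge0$, in such a way that $n_s\le s$. This is possible because a
pair can be postponed while we list pairs with $n=0$, of which there are infinitely many. Put
\[
  a(s)=2^{-\kappa_s-1},\qquad \beta_N=\sum_{s<N}a(s),\qquad A_N=\sum_{s\ge N}a(s).
\]
The terms with $n_s=n$ add up to $\mm(n)$. Hence $\beta_N\to\beta$ and $A_N=\beta-\beta_N$. Since
$n_s\le s$, and since $a(s)\lesssim\mm(s)$ by the coding theorem, we have
\begin{equation}\label{eq:tails}
  T_N\le A_N\lesssim T_N.
\end{equation}
This notation is kept throughout the paper.

\subsection{A maximal inequality for tests}

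The randomness of $\beta$ already plays a role in Miller's proof~\cite{MillerK}. The device of laying
out the terms of a series as consecutive intervals that approach a random real is known from the
study of Solovay functions~\cite{BiS}. We combine it with the maximal function.

\begin{lemma}\label{lem:max}
Let $h_0,h_1,\dots$ be uniformly lower semicomputable functions on $\Omega$ with
$\sum_sa(s)\int h_s<\infty$, and let $\theta\in(0,1)$ be rational. Then for all $\omega$ and $N$,
\[
  \sum_{s\ge N}a(s)\,h_s(\omega)^\theta\lesssim A_N\,\uu(\omega)^\theta .
\]
In particular, there is a constant $c$ such that for all $N$ and all $2$-random $\omega$, the sum of
$a(s)$ over the indices $s\ge N$ with $h_s(\omega)\ge c\,\uu(\omega)$ is at most $A_N/4$.
\end{lemma}

\begin{proof}
For a given $\omega$, consider the step function on $\mathbb R$ that equals $h_s(\omega)^\theta$ on
$[\beta_s,\beta_{s+1})$ and vanishes outside $[0,\beta)$. For rationals $p<q$, let $F_{p,q}(\omega)$ be
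its average over $[p,q]$, raised to the power $1/\theta$. The functions $F_{p,q}$ are uniformly lower
semicomputable, since the $\beta_s$ are computable rationals. Define
\[
  F(\omega,y)=\sup\{F_{p,q}(\omega): p<y<q\}.
\]
By (D) with $\gamma=1/\theta$ we have $\int F(\omega,y)\,dy\lesssim\sum_sa(s)h_s(\omega)$. Integrating
over $\omega$, we see that the lower semicomputable function $y\mapsto\int F(\omega,y)\,d\omega$ has a
finite integral. By (C) it is finite at $\beta$.

Thus $\omega\mapsto F(\omega,\beta)$ has a finite integral. It is also $\jump$-lower semicomputable,
because $\jump$ decides whether $p<\beta<q$. Therefore $F(\omega,\beta)\lesssim\uu(\omega)$. Taking
$p=\beta_N$ and letting $q$ decrease to $\beta$, we get
\[
  \frac1{A_N}\sum_{s\ge N}a(s)h_s(\omega)^\theta\le F(\omega,\beta)^\theta\lesssim\uu(\omega)^\theta .
\]
The last statement of the lemma follows by Markov's inequality.
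\end{proof}

\subsection{Proof of Theorem~\ref{th:typical}}

By Jensen's inequality it suffices to treat rational $\theta$. For $(n,\kappa)=(n_s,\kappa_s)$ let
\[
  h_s(\omega)=2^{\,n-K(\omega_{1..n}\mid n,\kappa)} .
\]
These functions are uniformly lower semicomputable, and $\int h_s\le1$ by Kraft's inequality. For each
$n\ge N$, the pair $(n,K(n))$ has some index $s\ge N$. For this index $a(s)=\mm(n)/2$, and
$2^{d_K(\omega_{1..n})}\lesssim h_s(\omega)$ by~(B). Lemma~\ref{lem:max} and~\eqref{eq:tails} now give
\[
  \sum_{n\ge N}\mm(n)\,2^{\theta d_K(\omega_{1..n})}\lesssim\sum_{s\ge N}a(s)h_s(\omega)^\theta
  \lesssim T_N\,\uu(\omega)^\theta ,
\]
which is~\eqref{eq:moment}.\qed

\subsection{Gaps between good lengths}

Since~\eqref{eq:moment} holds for every $N$, we can locate lengths with small deficiency without
knowing anything about the sequence.

\begin{corollary}\label{cor:gaps}
Let $B_0=0$, and let $B_{j+1}$ be the least $M$ with $T_M\le T_{B_j}/2$. Then for all $\omega$,
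\[
  \dd(\omega)=\sup_j\ \min_{B_j\le n<B_{j+1}}d_K(\omega_{1..n})+O(1).
\]
If $B_j$ is replaced by a computable increasing sequence, the supremum is infinite for every $\omega$.
\end{corollary}

\begin{proof}
For $N=B_j$, the interval $[B_j,B_{j+1})$ has $\Pr_N$-probability at least $1/2$. So
by~\eqref{eq:moment} it contains an $n$ with $d_K(\omega_{1..n})\le\dd(\omega)+O(1)$. The other
inequality follows from~(A).

The second statement is Martin-L\"of's argument. List all strings computably as $x_0,x_1,\dots$ with
$|x_j|\le j$. If the $B_j$ are computable, each $n\in[B_j,B_{j+1})$ determines $x_j$. If $x_j$ is a
prefix of $\omega$, then $K(\omega_{1..n})\le K(n)+n-|x_j|+O(1)$ for all these $n$, so the minimum is at
least $|x_j|-O(1)$.
\end{proof}

\section{Prefix complexity: the critical exponent}\label{sec:exponent}

For $\theta=1$ the left side of~\eqref{eq:moment} is a ratio of two tails:
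\[
  \E_N\,2^{d_K(\omega_{1..n})}=\frac{\sum_{n\ge N}2^{\,n-K(\omega_{1..n})}}{\sum_{n\ge N}2^{-K(n)}} .
\]
Ratios of this kind, for computable approximations of random reals, are known to converge~\cite{BLP}.
One might therefore hope that for large $N$ our ratio equals $\uu(\omega)$ up to a constant factor.
This is false.

\begin{theorem}\label{th:exponent}
For every $c$ there is a $2$-random $\omega$ such that
$\E_N2^{d_K(\omega_{1..n})}>c\,2^{\dd(\omega)}$ for infinitely many $N$. Hence~\eqref{eq:moment} fails
for every $\theta\ge1$, even if it is required only for large $N$.
\end{theorem}

\begin{proof}
The second statement follows from the first by Jensen's inequality. For the first, we use the bits of
$\beta$ to move a unit of mass away from the places where $\uu$ is large.

Identify $\beta$ with its binary expansion. By (C), some algorithm with oracle $\beta$ approximates
$\uu$ from below. For a string $\sigma$, run this algorithm for $|\sigma|$ steps with oracle $\sigma$.
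Stop earlier if it asks for a bit beyond $\sigma$ or is about to make the integral exceed $1$. Let
$u_\sigma$ be the basic function obtained. Then $\int u_\sigma\le1$, the function $u_\sigma$ can only
increase when $\sigma$ is extended, and along the prefixes of $\beta$ it converges to $\uu$.

Fix $k\ge1$. We define a string $x(\sigma)$ by induction, starting with the empty string for empty
$\sigma$. Let $x=x(\sigma)$. If $u_\sigma>2^{|x|-k}$ on more than three quarters of $x\Omega$, put
$x(\sigma b)=xb$ for $b=0,1$. Otherwise put $x(\sigma b)=x$. Whenever $x$ is extended, the integral of
$u_\sigma$ over the abandoned half of $x\Omega$ exceeds $2^{-k-2}$. Along one branch the abandoned
halves are disjoint, so $|x(\sigma)|\le2^{k+2}$ for all $\sigma$.

Hence $x(\sigma)$ has a constant value $x^*$ for all long enough prefixes $\sigma$ of $\beta$. By
monotone convergence, $\uu>2^{|x^*|-k}$ on at most three quarters of $x^*\Omega$. Choose
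$\omega\in x^*\Omega$ with
\[
  \uu(\omega)\le2^{|x^*|-k}.
\]
This sequence is $2$-random.

Let $\rho_\sigma$ be equal to $2^{|x(\sigma)|}$ on $x(\sigma)\Omega$ and to $0$ elsewhere. Then
$\int\rho_\sigma=1$ and $\rho_\sigma=(\rho_{\sigma0}+\rho_{\sigma1})/2$, and the $\rho_\sigma$ are
uniformly bounded. So for each $\alpha\in\Omega$ there is an atomless measure $\lambda_\alpha$ on
$[0,1)$ that gives mass $2^{-|\sigma|}\rho_\sigma(\alpha)$ to the dyadic interval of $\sigma$. Put
$f_s(\alpha)=\lambda_\alpha[\beta_s,\beta_{s+1})$. As the $\beta_s$ are dyadic rationals, $f_s$ is a
basic function computable from $k$ and $s$. It depends on the first $2^{k+2}$ bits only, and
$\int f_s=a(s)$. For all $k$ and all $s\ge2^{k+2}$, give each string $y$ of length $s$ the weight
$k^{-2}2^{-s}f_s(y)$. The total weight is finite, so
\begin{equation}\label{eq:fs}
  2^{\,s-K(\omega_{1..s})}\gtrsim k^{-2}f_s(\omega)\qquad(s\ge2^{k+2}),
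\end{equation}
with a constant independent of $k$.

Let $\sigma$ be a long prefix of $\beta$. The interval $[0.\sigma,\beta)$ is the disjoint union of the
dyadic intervals of the strings $\tau0$ such that $\tau$ extends $\sigma$ and $\tau1$ is a prefix of
$\beta$. No extension takes place at such a $\tau$, so $x(\tau0)=x^*$. Therefore
$\lambda_\omega[0.\sigma,\beta)=2^{|x^*|}(\beta-0.\sigma)$. Choose $N$ with
$\beta_N\le0.\sigma<\beta_{N+1}$. Then
\[
  \sum_{s\ge N}f_s(\omega)\ge2^{|x^*|}A_{N+1}\ge2^{|x^*|}T_{N+1}\gtrsim2^{|x^*|}T_N ,
\]
where the last step uses $\mm(N)\lesssim\mm(N+1)$. Together with~\eqref{eq:fs} this gives
\[
  \E_N\,2^{d_K(\omega_{1..n})}\gtrsim k^{-2}2^{|x^*|}\ge k^{-2}2^k\,\uu(\omega).
\]
As $\sigma$ grows, $N$ tends to infinity. It remains to take $k$ large.
\end{proof}

\section{Plain and prefix complexity: the full range}\label{sec:range}

We now consider both deficiencies at the same length.

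\begin{theorem}\label{th:range}
Let $g\colon\mathbb N\to\mathbb N$ be computable and non-decreasing, with $g(n)\le\log\log n$ for all
large $n$. There is a constant $c$, depending only on $g$, such that every $2$-random $\omega$ has
infinitely many $n$ with
\[
  |d_C(\omega_{1..n})-\dd(\omega)|\le c\qquad\text{and}\qquad
  |d_K(\omega_{1..n})-\dd(\omega)-g(n)|\le c .
\]
\end{theorem}

Let us check first that the range cannot be widened. By~(A), neither deficiency falls below
$\dd(\omega)-O(1)$ infinitely often. For the upper end, let $|y|=n$. From (B) and the inequality
$K(y\mid n)\le K(K(n)\mid n)+K(y\mid n,K(n))+O(1)$ we get
\begin{equation}\label{eq:upper}
  d_K(y)\le n-K(y\mid n)+K(K(n)\mid n)+O(1).
\end{equation}
Here $K(K(n)\mid n)\le\log\log n+O(1)$, because $K(n)=O(\log n)$. If $e=n-K(y\mid n)$ is positive,
then $y$ is determined by a self-delimiting code of $e$ followed by the conditional program, whose
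length reveals $n$. So $d_C(y)\ge e-2\log e-O(1)$. Thus, on strings with bounded plain deficiency,
$d_K(y)-\log\log n$ is bounded from above.

The proof of the theorem needs a counting estimate and a finite game.

\subsection{Plain deficiency on blocks of lengths}

For a single $n$, the function $2^{d_C(\omega_{1..n})}$ need not have a bounded integral.
In~\cite[Section~1]{B15} this is overcome by grouping strings according to their complexity. We use the
same idea in the following form.

\begin{lemma}\label{lem:count}
If a non-empty interval $I$ of integers has at least $L\ge0$ elements, then
\[
  \sum_{n\in I}\int2^{\min(d_C(\omega_{1..n}),\,L)}\,d\omega\lesssim|I|,
\]
with an absolute constant.
\end{lemma}

\begin{proof}
Fewer than $2^{n-L+1}$ strings of length $n$ have $d_C\ge L$. Together they contribute at most $2$ to
the $n$th integral. Every other string $y$ with $|y|\in I$ contributes $2^{-C(y)}$, and
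$|y|-L<C(y)\le|y|+O(1)$. So $C(y)$ takes at most $|I|+L+O(1)$ values. At most $2^v$ strings have
complexity $v$, so each value contributes at most $1$.
\end{proof}

This already tells us the ordinary density of the lengths at which both deficiencies are small.

\begin{corollary}\label{cor:density}
Let $\omega$ be $2$-random and $k\ge0$. The set of all $n$ such that both $d_C(\omega_{1..n})$ and
$d_K(\omega_{1..n})$ are within $k$ of $\dd(\omega)$ has upper density $1-O(2^{-k})$ and lower density
$0$.
\end{corollary}

\begin{proof}
Let $I_s=[2^{s^2},2^{(s+1)^2})$, and apply Lemma~\ref{lem:max} to
\[
  h_s(\omega)=\frac1{|I_s|}\sum_{n\in I_s}2^{\min(d_C(\omega_{1..n}),\,s)}
     +\frac1{a(s)}\sum_{n\in I_s}2^{\,n-K(\omega_{1..n})}.
\]
Its hypothesis holds by Lemma~\ref{lem:count} and Kraft's inequality. By the coding theorem,
$\mm(n)\gtrsim a(s)/|I_s|$ for $n\in I_s$. So the average of $2^{\min(d_C,s)}+2^{d_K}$ over $I_s$ is
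$O(h_s(\omega))$, and this is $O(\uu(\omega))$ for infinitely many $s$. For large $s$ of this kind,
Markov's inequality and (A) show that our set misses only a fraction $O(2^{-k})$ of $I_s$. On the other
hand, by the second part of Corollary~\ref{cor:gaps}, it misses infinitely many $I_s$ entirely. Both
claims follow, since $|I_s|/2^{(s+1)^2}\to1$.
\end{proof}

\subsection{A game with guards}

Here is the idea. To make $d_K$ large on a small set of strings of length $n$, we give these strings
weights far above the average. The attempt fails for a string if its plain complexity turns out to be
small, and it fails altogether if $\mm(n)$ turns out to be large. We may then use the same length for
another set, after multiplying its weight by a constant. Repeated increases of this sort also underlie
G\'acs' theorem on the complexity of complexity~\cite{Gacs}, its game proof~\cite{BS}, and the result
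for $3$-random sequences~\cite{B16}.

The difficulty is that Lemma~\ref{lem:max} can only help us to avoid the exceptional strings if we can
\emph{enumerate} them. So we must give up strings irrevocably, and still give up few of them. We do
this by passing to smaller and smaller pools of lengths, always keeping those on which the opponent has
used up more of its resources.

Let $k\ge0$ be an integer, $\delta=2^{-k}$ and $R=10\cdot2^k$. The game has the following data.
\begin{itemize}
\item A non-empty finite set $X$ of \emph{points}, with rational weights $0<\nu(z)\le\delta$.
\item A set $S_0$ of $8^{R+1}|X|$ \emph{guards}. We put $w_r=8^r/(R|S_0|)$.
\item For each guard $j$, an enumeration of a set $U_j\subseteq X$ with $\nu(U_j)\le1$. We say that $j$
  \emph{rejects} these points.
\item For each guard $j$, a \emph{price} $p_j\ge0$, approximated from below.
\end{itemize}

\begin{lemma}\label{lem:game}
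Uniformly in these data, one can enumerate a set $V\subseteq X$, sets $S_r\subseteq S_0$ for
$0\le r<R$, and sets $H_{j,r}\subseteq X$ for $j\in S_r$, such that:
\begin{itemize}
\item[\textup{(a)}] $\nu(V)\le20$, $\ |S_r|\,w_r\le1/R$, and $\nu(H_{j,r})\le2\delta$;
\item[\textup{(b)}] if $\sum_jp_j\le1/8$, then for every $z\in X\setminus V$ there are $r<R$ and
  $j\in S_r$ with $z\in H_{j,r}\setminus U_j$ and $p_j\le w_r$.
\end{itemize}
\end{lemma}

\begin{proof}
We play at most $R$ rounds, numbered from $0$. Round $r$ uses a pool $S_r$ of $8^{-r}|S_0|$ guards and
starts with empty sets $H_{j,r}$. If it ends, we select $S_{r+1}\subseteq S_r$. The pools of rounds that
are never reached stay empty.

During round $r$, the following terms refer to the current approximations. A guard $j\in S_r$ is
\emph{cheap} if $p_j\le w_r$, and \emph{expensive} otherwise. It is \emph{full} if
$\nu(H_{j,r})\ge\delta$. It \emph{protects} $z$ if it is cheap and $z\in H_{j,r}\setminus U_j$.

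We repeatedly advance all approximations by one step and then look for an unprotected point
$z\notin V$. If there is one, we perform the first of these actions that applies.
\begin{enumerate}
\item If some cheap guard $j\in S_r$ is not full and does not reject $z$, add $z$ to $H_{j,r}$ for one
  such $j$.
\item If at least half of $S_r$ rejects $z$, add $z$ to $V$. If the weight added to $V$ in this round is
  now at least $\delta$, end the round (type~I).
\item If at least a quarter of $S_r$ is expensive, end the round (type~II).
\item Otherwise end the round (type~III).
\end{enumerate}
Each round adds weight less than $2\delta$ to $V$, so $\nu(V)\le2\delta R=20$. The other bounds in (a)
hold by construction. Next we explain how $S_{r+1}$ is selected.

\emph{Type I.} Let $Z$ be the set added to $V$ in this round. Each of its points is rejected by at least
half of the pool, so the average of $\nu(U_j\cap Z)$ over $j\in S_r$ is at least $\nu(Z)/2$. Hence at
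least a third of the guards satisfy $\nu(U_j\cap Z)\ge\nu(Z)/4\ge\delta/4$. We select $S_{r+1}$ among
them.

\emph{Type II.} We discard exactly $|S_r|/4$ expensive guards and select $S_{r+1}$ among the rest. The
total price of the discarded guards exceeds $w_r|S_r|/4=1/(4R)$.

\emph{Type III.} More than half of the guards do not reject $z$, and each of those is expensive or
full. Fewer than a quarter of all guards are expensive, so more than a quarter are cheap and full. A
point is protected by at most one guard at a time: it is assigned only when unprotected, and within a
round a lost protection never returns. So at most $|X|\le|S_r|/8$ guards protect something. Therefore at
least $|S_r|/8$ guards are cheap and full and protect nothing. We select $S_{r+1}$ among them. Such a
guard $j$ now rejects all of $H_{j,r}$, although it did not reject these points when they were assigned.
So $\nu(U_j)$ has grown by at least $\delta$ during this round.

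Assume now that $\sum_jp_j\le1/8$, and suppose that all $R$ rounds end. Take a guard $j$ in the last
selected pool, which is not empty. It belongs to all the pools. The sets $Z$ from different rounds are
disjoint and $\nu(U_j)\le1$, so there are at most $4/\delta$ rounds of type~I. There are at most
$1/\delta$ rounds of type~III, again because $\nu(U_j)\le1$. The guards discarded in different rounds
are distinct, so there are fewer than $R/2$ rounds of type~II. The total is less than
$5/\delta+R/2=R$, a contradiction.

Hence some round $r<R$ never ends. Each action in it enlarges a subset of the finite set $X$, so there
are finitely many actions. Eventually the sets $U_j$ are complete and every guard with $p_j>w_r$ has
been seen to be expensive. After that, and after the last action, every point outside $V$ is protected.
This is~(b).
\end{proof}

\subsection{Proof of Theorem~\ref{th:range}}

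In this proof, constants may depend on $g$ but on nothing else. We play one game for each $i\ge1$.

\paragraph{The parameters.}
Let $N_0=1$. Given $N_{i-1}$, put $L=2N_{i-1}$, and let $N=N_i$ be the least power of two such that
\[
  N\ge2^{64},\qquad g(N)=g(2N)\le\log\log N,\qquad \sqrt N\ge8L(L+1)2^L\log N .
\]
It exists: $g(2^s)=g(2^{s+1})$ for infinitely many $s$, since otherwise $g(2^s)\ge s-O(1)$. The sequence
$N_i$ is computable. Put
\[
  k=\max(0,\,g(N)-6),\qquad J=J_i=L+k .
\]
Then $k=g(n)+O(1)$ for all $n\in[N,2N)$. Also $2^k\le(\log N)/64$, so $8^R\le\sqrt N$.

The points are the pairs $(x,l)$ with $|x|=J$ and $0\le l\le L$, and their weights are
$\nu(x,l)=2^{l-J}\le2^{-k}$. Here $l$ is a candidate for $\dd(\omega)$. Treating all $l$ in one game is a
discrete version of the passage to the area under a graph in~\cite{B15}.

We have $|X|\le(L+1)2^L\log N$, and therefore $L\cdot8^{R+1}|X|\le N$. So we can take as guards
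$8^{R+1}|X|$ disjoint intervals $I\subseteq[N,2N)$, each consisting of $L$ consecutive lengths. Note that
$2N_{i-1}\le J_i\le N_i$. In particular, the intervals $[N_i,2N_i)$ are disjoint and $N_i\ge i$.

\paragraph{Rejections and prices.}
For a string $y$ of length $n\in[N,2N)$ let
\[
  e(y)=2^{\min(d_C(y),\,L)}+2^{\,n-K(y\mid n)} .
\]
For $|x|=J$, let $e_n(x)$ be the average of $e(y)$ over the $n$-bit extensions $y$ of $x$, and let
$e_I(x)$ be the average of $e_n(x)$ over $n\in I$. These numbers are lower semicomputable. By
Lemma~\ref{lem:count} and Kraft's inequality, the average of $e_I(x)$ over all $x$ is at most some
absolute integer constant $c_1$.

The guard $I$ rejects $(x,l)$ if $e_I(x)>c_12^{l+1}$. This is an enumerable condition. For a fixed $x$,
the sum of $2^l$ over the rejected $l$ is at most $e_I(x)/c_1$, so $\nu(U_I)\le1$. The price of $I$ is
\[
  p_I=\frac1{32\,a(i)}\sum_{n\in I}\mm(n).
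\]
Lemma~\ref{lem:game} now gives sets $V$, $S_r$ and $H_{I,r}$, enumerable uniformly in $i$.

\paragraph{The weights.}
For all $i$, $r$, $I\in S_r$ and $n\in I$, give the number $n$ the weight $q=a(i)w_r/L$. By (a), game
$i$ uses a total weight of at most $a(i)$. In addition, for each $(x,l)\in H_{I,r}$, give every $n$-bit
extension of $x$ the weight $q\,2^{k+l-n}$. For fixed $i,r,I,n$ these additional weights add up to
$q\,2^k\nu(H_{I,r})\le2q$. Summing over all choices, we get two lower semicomputable series with finite
sums. So for $I\in S_r$, $n\in I$, $(x,l)\in H_{I,r}$ and every $n$-bit extension $y$ of $x$,
\begin{equation}\label{eq:weights}
  \mm(n)\gtrsim q,\qquad \mm(y)\gtrsim q\,2^{k+l-n}.
\end{equation}

\paragraph{Infinitely many games are won.}
For $\alpha\in\Omega$, let $v_i(\alpha)$ be the sum of $2^l$ over all $l$ such that $(\alpha_{1..J},l)$
belongs to the set $V$ of game $i$, and let $v_0=0$. These functions are uniformly lower semicomputable,
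and $\int v_i=\nu(V)\le20$. Let $c_2$ be the constant from the last statement of Lemma~\ref{lem:max} for
this family.

Fix a $2$-random $\omega$, and let $l\ge0$ be the least integer with $2^l\ge c_2\uu(\omega)$. Then
$l=\dd(\omega)+O(1)$. For every $M\ge1$, the sum of $a(i)$ over the indices $i\ge M$ with
$v_i(\omega)\ge2^l$ is at most $A_M/4$. The sum of $a(i)$ over the indices $i\ge M$ with
\[
  \sum_{N_i\le n<2N_i}\mm(n)>4a(i)
\]
is at most $T_M/4\le A_M/4$, because these intervals are disjoint subsets of $[M,\infty)$. Hence
infinitely many $i$ are of neither kind.

Take such an $i$, so large that $L>l+\log(12c_1)$, and let $x=\omega_{1..J}$. Then $(x,l)\notin V$, and
the prices add up to at most $1/8$. By (b) there are $r<R$ and $I\in S_r$ with
\[
  (x,l)\in H_{I,r},\qquad e_I(x)\le2c_12^l,\qquad \sum_{n\in I}\mm(n)\le32Lq .
\]
By Markov's inequality, some $n\in I$ satisfies both $e_n(x)\le6c_12^l$ and $\mm(n)\le96q$.

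Consider the $n$-bit extensions $y$ of $x$. By~\eqref{eq:weights}, all of them satisfy
\[
  2^{d_K(y)}=2^n\,\mm(y)/\mm(n)\gtrsim2^{k+l}.
\]
Also by~\eqref{eq:weights}, $K(n)=-\log q+O(1)$. The number $n$ determines $i$ and $R$, and $q$ is
computable from $i$ and $r$. Since $r<R$, we obtain
\[
  K(K(n)\mid n)\le\log R+O(1)=k+O(1).
\]
At least half of the extensions $y$ have $e(y)\le12c_12^l$. For them $d_C(y)\le l+O(1)$, by the
assumption on $L$, and $n-K(y\mid n)\le l+O(1)$. So~\eqref{eq:upper} gives $d_K(y)\le l+k+O(1)$.

We conclude that for some integer constant $c_3$, at least half of the $n$-bit extensions $y$ of $x$
satisfy
\begin{equation}\label{eq:good}
  d_C(y)\le l+c_3,\qquad |d_K(y)-l-g(|y|)|\le c_3 .
\end{equation}

\paragraph{The remaining bits.}
It remains to see that $\omega$ itself continues with such an extension infinitely often. Let $G_i$ be
the set of sequences that have a prefix $y$ with $N_i\le|y|<2N_i$ that satisfies~\eqref{eq:good}. This
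set is determined by the first $2N_i$ bits, and $\jump$ can compute it from $i$ (the numbers $l$ and
$c_3$ are fixed). Call $i$ \emph{favourable} for $\alpha$ if $G_i$ covers at least half of
$\alpha_{1..J_i}\Omega$. We have shown that infinitely many $i$ are favourable for $\omega$.

Suppose that $\omega\notin G_i$ for all $i\ge i_0$. Define
\[
  \varphi_i(\alpha)=
  \begin{cases}
    1&\text{if $i$ is not favourable for $\alpha$,}\\
    2&\text{if $i$ is favourable for $\alpha$ and $\alpha\notin G_i$,}\\
    0&\text{if $i$ is favourable for $\alpha$ and $\alpha\in G_i$.}
  \end{cases}
\]
The average of $\varphi_i$ over each set $x\Omega$ with $|x|=J_i$ is at most $1$, and $\varphi_i$ depends
only on the first $2N_i\le J_{i+1}$ bits. So the products
$\varphi_{i_0}\varphi_{i_0+1}\cdots\varphi_i$ form a non-negative $\jump$-computable supermartingale. For
each $b$, the set where some product exceeds $2^b$ has measure at most $2^{-b}$, and it is
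$\jump$-effectively open uniformly in $b$. All these sets contain $\omega$, which contradicts its
$2$-randomness.

Thus infinitely many prefixes of $\omega$ satisfy~\eqref{eq:good}. Since $l=\dd(\omega)+O(1)$, and
$d_C(\omega_{1..n})\ge\dd(\omega)-O(1)$ for large $n$ by~(A), Theorem~\ref{th:range} follows.\qed

\end{document}
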